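# An achievable rate region for the interference channel based on coset codes and algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a single-letter achievable rate region for the $K$-user discrete memoryless interference channel. It combines coset codes with algebraic-geometry codes, whose behaviour under multiplication aligns interference that is a polynomial in the inputs. For $K=3$ it contains, and strictly enlarges, the coset code region of Padakandla, Sahebi and Pradhan. It is the capacity region of a class of channels with polynomial interference. For an explicit channel in this class, no finite-letter extension of the coset code region, over any finite field or Abelian group, is the capacity region. For $K=2$, its sum rate can exceed the Han–Kobayashi sum rate by arbitrarily many bits, and by a factor approaching $3/2$.

## I. Introduction

In an interference channel (IC), several senders use one medium and each receiver wants the message of one of them. The classical way to handle the unwanted signals, due to Carleial [2] and to Han and Kobayashi [3], is to decode a part of each. With three or more users, a receiver can instead decode a sum of interfering codewords. Linear codes keep the set of such sums small, as Körner and Marton [4] observed in source coding, and lattices do the same on Gaussian channels [5].

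Padakandla, Sahebi and Pradhan [1] extended this idea to every three-user discrete memoryless IC using partitioned coset codes, and proved that it outperforms unstructured codes. Later work refined their technique. Shirani and Pradhan [6] enlarged the region with quasi-linear codes, which are only partly closed under addition; see also [7]. Lim et al. [8] analyzed simultaneous decoding of several linear combinations. Gouiaa and Padakandla [9] combined coset and unstructured codes at all three receivers, for classical-quantum channels.

These techniques all use one operation, addition. Non-additive interference must first be expressed as a function of a sum, and that sum may carry far more information than the interference does. Can multiplication be used as well, while keeping a single-letter formula? We show that it can.

1. We give a single-letter achievable region $\alpha$ for every $K$-user IC (Theorem 2). It contains the general three-user region of [1] (Proposition 1).
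2. It is the capacity region of a class of channels with polynomial interference (Corollary 1). For an explicit member of the class, the $\ell$-letter extension of each region in [1] is strictly smaller, for every $\ell$ (Proposition 2).
3. For two users, it can exceed the Han–Kobayashi sum rate by a factor approaching $3/2$ (Corollary 2).

Nair, Xia and Yazdanpanah [10] showed that the Han–Kobayashi region is not tight, and Huang, Liu and Liu [11] recently did the same for Marton's broadcast region. Both exhibit a small two-letter gain. We know of no earlier example with an unbounded gap to the Han–Kobayashi region.

Several ingredients are borrowed. Algebraic-geometry codewords look independent on small sets of coordinates, while their products are determined by moderately larger sets. This is the basis of the secret sharing schemes of Chen and Cramer [12]. Related ideas appear in coded computation [13], [14] and in alignment for private information retrieval [15]. We obtain channel codes by conditioning on hash values, as in [16]. Our comparison with an erasure channel is in the spirit of [17], [18], and our estimate for inner products adapts the argument of Chor and Goldreich [19]. The new elements are the single-letter analysis of these codes on an arbitrary IC, and the separations.

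Section II fixes notation. Section III gives a general coset code region, and Section IV proves its sub-optimality. Section V presents the new region. The longer proofs are in the appendices.

## II. Preliminaries

### A. Notation

Logarithms are to base 2, $h_b$ is the binary entropy function, $[K]=\{1,\dots,K\}$ and $|x|^+=\max\{x,0\}$. All alphabets are finite. On $\mathbb F_q^m$ we write $\langle x,y\rangle=\sum_i x_iy_i$. Closure and closed convex hull are denoted by $\mathrm{cl}$ and $\mathrm{cocl}$.

### B. Channels and capacity

A $K$-IC is a memoryless channel $W(y_1,\dots,y_K|x_1,\dots,x_K)$, with cost functions $\kappa_j$ and average cost constraints $\tau_j$. Its capacity region $\mathbb C$ is the closure of the set of rate tuples attainable with vanishing average error probability. A *3-to-1 IC* is a 3-IC of the form $W(y_1|x_1,x_2,x_3)W(y_2|x_2)W(y_3|x_3)$. The *$\ell$-letter extension* of a region $\mathcal R(W)$ is $\frac1\ell\mathcal R(W^\ell)$, where $W^\ell$ denotes $\ell$ uses of $W$.

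We use one standard coding theorem, treating interference as noise [20, Ch. 6]. If the inputs meet the cost constraints and are conditionally independent given $\Omega$, then $(I(X_j;Y_j|\Omega))_{j\in[K]}\in\mathbb C$.

## III. A rate region using layered coset codes

We first put the additive techniques into one formula. It is both our benchmark and the base of the new region.

**Definition 1.** A *layer* $a$ consists of a finite Abelian group $G_a$ of exponent $\mu_a$, a set $O_a\subseteq[K]$ of owners, a number $k_a\ge0$, and independent random offsets $D_{ja}\in\mathbb Z_{\mu_a}$, $j\in O_a$.

Given finitely many layers, a *pattern* $\Lambda$ is a choice of subgroups $\Lambda_a\subseteq\mathbb Z_{\mu_a}^{O_a}$. Operations on patterns are performed layer by layer. Let $E_j$ be the pattern of all vectors supported on coordinate $j$. For variables $U_{ja}\in G_a$, $j\in O_a$, put
$$U[\Lambda]=\Big(\sum_j c_jU_{ja}\Big)_{a,\;c\in\Lambda_a},\qquad D_a[\Lambda]=\Big(\sum_j c_jD_{ja}\Big)_{c\in\Lambda_a},$$
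$$r(\Lambda)=\sum_a k_a\big(\log|\Lambda_a|-H(D_a[\Lambda])\big).$$

The owners of a layer share $k_a$ parity checks per symbol. Zero offsets give coset codes, and a layer with one owner acts as an unstructured code. Random offsets are a parity-check version of the idea in [6]. Indexing error events by subgroups follows [8].

**Definition 2.** A *test channel* consists of finitely many layers, patterns $F_j\subseteq\bigoplus_{i\ne j}E_i$, and a pmf $p_Q\prod_jp_{V_j|Q}$. The input $X_j$ and the $U_{ja}$ are functions of $V_j$, we require $\mathbb E\kappa_j(X_j)\le\tau_j$, and the outputs are produced by $W$.

Let $\alpha_0$ be the $\mathrm{cocl}$ of the union, over test channels, of the nonnegative tuples satisfying
$$R_j\le H(V_j|Q)-H(V_j,U[F_j]\mid U[\Lambda],Y_j,Q)+r(F_j)-r(\Lambda)\tag{1}$$
for all $j$ and all patterns $\Lambda\subseteq\Gamma_j:=E_j\oplus F_j$.

Thus $F_j$ lists the interference combinations that receiver $j$ tracks. Put $\phi(\Lambda)=H(U[\Lambda]|Q)-r(\Lambda)$. Both $r$ and $\phi$ are additive over patterns that involve disjoint sets of users. Also, $U[\Lambda]$ is a function of $(V_j,U[F_j])$, and these two variables are independent given $Q$. Hence the right side of (1) equals each of
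$$I(V_j;Y_j,U[\Lambda]\mid Q)-H(U[F_j]\mid V_j,Y_j,U[\Lambda],Q)+r(F_j)-r(\Lambda),\tag{2}$$
$$I(V_j,U[F_j];Y_j\mid U[\Lambda],Q)+\phi(\Lambda)-\phi(F_j).\tag{3}$$

**Theorem 1.** Fix a test channel, and let $\rho_j$ be the minimum over $\Lambda$ of the right side of (1). Then $(|\rho_j|^+)_j\in\mathbb C$. In particular, $\alpha_0\subseteq\mathbb C$.

**Proposition 1.** For $K=3$, $\alpha_0$ contains the regions of [1, Theorems 1–4]. It also contains that of [1, Theorem 5] for the groups $\mathbb Z_{p^s}$.

The proofs are in Appendices A and B.

## IV. Strict sub-optimality of coset code regions

We need an outer bound on $\alpha_0$ that does not depend on the groups. For a 3-to-1 IC, let $\beta(W)$ be the set of nonnegative triples for which some pmf $p_Qp_{X_1|Q}p_{U_2X_2|Q}p_{U_3X_3|Q}$ gives
$$\begin{aligned}R_1&\le I(X_1;Y_1|Q,U_2,U_3),\\ R_1+R_j&\le I(X_1,U_2,U_3;Y_1|Q)+I(X_j;Y_j|Q,U_j),\qquad j=2,3.\end{aligned}\tag{4}$$

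**Lemma 1.** For every 3-to-1 IC, $\mathrm{cl}\,\beta(W)$ contains $\alpha_0$. It also contains the region of [1, Theorem 5] for every finite Abelian group.

**Example 1.** Let $q=256$, $m\ge11$, $X_1\in\mathbb F_q$ and $X_2,X_3\in\mathbb F_q^m$. There are no cost constraints. Receiver 1 observes
$$Y_1=\big(N,\;NX_1+\langle X_2,X_3\rangle\big),$$
where $N$ is uniform on $\{0,1\}$. For $j=2,3$, $Y_j$ equals $X_j$ with probability $1/10$ and is erased otherwise. All noises are independent. The interference-free capacities are $4$, $0.8m$ and $0.8m$ bits.

Write
$$\Delta=2\log q+2\log\big(e(1+m\log q)\big).$$

**Proposition 2.** Consider Example 1.

(a) For every $\ell\ge1$, each triple in $\frac1\ell\mathrm{cl}\,\beta(W^\ell)$ with $R_1=4$ satisfies $R_2+R_3\le0.8m+8<1.6m$.

(b) Each triple in $\mathrm{cl}\,\beta(W)$ satisfies
$$\frac{R_1}{4}+\frac{R_2}{0.8m}+\frac{R_3}{0.8m}\le2+\frac{160+\Delta}{8m}.$$

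As $m\to\infty$, the bound in (b) tends to 2, which is attained by silencing user 1. We shall see that the capacity region contains $(4,0.8m,0.8m)$, where the left side equals 3.

The obstruction is not specific to one ensemble. The remark ending Appendix C extends it to arbitrary codebooks, provided receiver 1 recovers a group sum and treats the rest as memoryless noise.

A product of inputs causes a loss even with two users.

**Example 2.** Let $q\ge4$ and $m\ge2$. Take $X_1=(X_1',X_1'')\in\mathbb F_q^m\times\mathbb F_q$ and $X_2\in\mathbb F_q^m$, with
$$Y_1=\big(\tilde X_1',\;X_1''+\langle X_1',X_2\rangle\big),\qquad Y_2=\tilde X_2.$$
A tilde means that the vector is received with probability $1/m$ and is erased otherwise, independently of everything else.

**Proposition 3.** In Example 2, the Han–Kobayashi sum rate is at most $2\log q+\Delta/m$.

Lemma 1 and both propositions are proved in Appendix C.

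## V. An achievable rate region using codes built on curves

Consider Example 1 again. Suppose each coordinate of $X_2$ and $X_3$ runs, over time, through the values of a random low-degree function on a curve. Receivers 2 and 3 see so few samples that their inputs look i.i.d., so they lose no rate. The interference is a single function of twice the degree, however large $m$ is. Receiver 1 interpolates it from the times at which $N=0$. We now extend this idea to arbitrary channels.

### A. Step I: Single-letter entropy bounds

Let $q$ be a square prime power and $\delta\in[0,1]$. Put
$$\lambda=\delta+\frac{2}{\sqrt q-1}.$$

**Definition 3.** A *seeded test channel* is a test channel together with $q$, $\delta$ and seeds $A=(A_1,\dots,A_K)$. Here $A_j$ is uniform on $\mathbb F_q^{m_j}$, $m_j\ge0$, and the joint pmf is $p_Q\prod_jp_{A_j}p_{V_j|A_jQ}$. For functions $Z,C,V$ of its variables, define
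$$H^-(Z|Q)=\inf_{T}\big\{H(Z|Q,T)+\delta I(T;A)\big\},$$
$$H^+(Z|C)=\inf_{P,\sigma}\Big\{\sum_cp_C(c)\,\sigma(c)\,H(P|C=c)+H(Z|C,P)\Big\},$$
$$I^-(V;C|Q)=\max_Z\big\{H^-(Z|Q)-H^+(Z|V,Q)-H^+(Z|C,Q)\big\}.$$
The first infimum is over Markov chains $T-A-(Q,Z)$. In the second, $P$ is a vector of polynomials over $\mathbb F_q$ in the coordinates of $A$, of some total degree $d\ge0$, and $\sigma$ takes values in $[0,1]$ with $\mathbb E\sigma(C)\ge d\lambda$.

These are single-letter quantities. By Carathéodory's theorem, $T$ needs at most $q^{\sum_j m_j}+1$ values. If all $m_j=0$, then $H^-=H^+=H$ and $I^-=I$, the last maximum being attained at $Z=V$.

**Lemma 2.** For a sequence of lengths $n\to\infty$ there are independent random sequences $A_1^n,\dots,A_K^n$, with uniformly distributed letters, that have the following property. Generate all other variables memorylessly from $A^n$ according to the seeded test channel. Then, for all $Z,C,V$,
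$$H(Z^n|Q^n)\ge nH^-(Z|Q)-o(n),\tag{5}$$
$$H(Z^n|C^n)\le nH^+(Z|C)+o(n),\tag{6}$$
$$I(V^n;C^n|Q^n)\ge nI^-(V;C|Q)-o(n).\tag{7}$$

The proof is in Appendix D.

### B. Step II: The rate region for a general $K$-IC

**Definition 4.** Let $\alpha$ be the $\mathrm{cocl}$ of the union, over seeded test channels, of the nonnegative tuples satisfying
$$R_j\le I^-(V_j;Y_j,U[\Lambda]\mid Q)-H^+(U[F_j]\mid V_j,Y_j,U[\Lambda],Q)+r(F_j)-r(\Lambda)\tag{8}$$
for all $j\in[K]$ and all patterns $\Lambda\subseteq\Gamma_j$.

**Theorem 2.** For every $K$-IC, $\alpha_0\subseteq\alpha\subseteq\mathbb C$.

*Proof.* With all $m_j=0$, the right side of (8) is (2). This gives the first inclusion.

For the second, let $R$ satisfy (8) and take the sequences of Lemma 2. The $V_j^n$ are independent given $Q^n$. Each letter has the prescribed pmf, so the cost constraints hold. Replace $G_a$ by $G_a^n$, which has the same exponent, and $k_a$ by $nk_a$. This gives a test channel for $W^n$ with the same patterns, and with $r$ replaced by $nr$.

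By (6) and (7), each of its finitely many expressions (2) is at least $nR_j-o(n)$. Apply Theorem 1 to $W^n$, divide by $n$, and use that $\mathbb C$ is closed and convex. ∎

### C. Step III: Capacity results and strict improvement

**Corollary 1.** Consider a 3-to-1 IC without costs, with $X_1\in\mathbb F_q$, $X_2,X_3\in\mathbb F_q^m$, $q$ a square, and
$$Y_1=\big(N,\;NX_1+P(X_2,X_3)\big).$$
Here $P$ is a polynomial of total degree $d$, and the independent noise $N\in\{0,1\}$ has $\Pr(N=0)=\nu$. For $j=2,3$, suppose that the uniform input attains the capacity $C_j$ of link $j$, and that under this input $I(T;Y_j)\le\delta I(T;X_j)$ for every chain $T-X_j-Y_j$. If $d\lambda\le\nu$, then
$$\alpha=\mathbb C=[0,(1-\nu)\log q]\times[0,C_2]\times[0,C_3].$$

*Proof.* Giving each receiver the other users' inputs shows that $\mathbb C$ lies in the box.

Take $Q$ constant, no layers, $V_j=X_j$ uniform, $m_1=0$, and $A_j=X_j$ for $j=2,3$. Then (8) reads $R_j\le I^-(X_j;Y_j)$. Constant polynomials show that $H^+\le H$ always.

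For $j=2,3$, choose $Z=Y_j$. Since $I(T;Y_j)\le\delta I(T;A)$, we have $H^-(Y_j)=H(Y_j)$. Hence $I^-(X_j;Y_j)\ge H(Y_j)-H(Y_j|X_j)=C_j$.

For $j=1$, choose $Z=X_1$. It is independent of $A$, so $H^-(X_1)=\log q$. Use the polynomial $P$ and $\sigma=\mathbf 1\{N=0\}$, which is admissible because $\nu\ge d\lambda$. When $N=0$ the output reveals $P$, so
$$H^+(X_1|Y_1)\le H(X_1|Y_1,P)=\nu\log q.$$
Hence $I^-(X_1;Y_1)\ge(1-\nu)\log q$. ∎

Example 1 satisfies the hypotheses with $\delta=1/10$, $d=2$ and $d\lambda=7/15<\nu=1/2$. Therefore $(4,0.8m,0.8m)\in\alpha=\mathbb C$. By Lemma 1 and Propositions 1 and 2, this point lies outside every finite-letter extension of $\alpha_0$ and of all five regions in [1].

**Corollary 2.** In Example 2, let $q$ be a square and suppose $\epsilon:=2/m+4/(\sqrt q-1)\le1$. Then $\big((2-\epsilon)\log q,\ \log q\big)\in\alpha$.

*Proof.* Take $Q$ constant, no layers, $V_j=X_j$ uniform, $A=(X_1',X_2)$ and $\delta=1/m$, so that $2\lambda=\epsilon$. User 2 obtains $\log q$ as in Corollary 1.

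For user 1, choose $Z=Y_1$. Its second component is uniform and independent of $(A,T,\tilde X_1')$. Thus $I(T;Y_1)\le\delta I(T;A)$, and $H^-(Y_1)=h_b(1/m)+2\log q$. With $P=\langle X_1',X_2\rangle$ and $\sigma\equiv\epsilon$, we get $H^+(Y_1|X_1)\le\epsilon\log q+h_b(1/m)$. Subtracting gives the claim. ∎

The sum capacity of Example 2 is at most $3\log q$. As $q,m\to\infty$, the region $\alpha$ attains $(3-o(1))\log q$, while the Han–Kobayashi sum rate is at most $(2+o(1))\log q$. For $q=2^{16}$ and $m=100$, the former exceeds $47.4$ bits and the latter is below $32.6$ bits.

We do not claim that $\alpha$ is always the capacity region, or that it improves the binary examples of [1]. We have also not proved that it contains the regions stated in [6], [7], [9], or that of [1, Theorem 5] for a general Abelian group.

## Appendix A: Proof of Theorem 1

Fix $\eta>0$ and put $b_j=H(V_j|Q)-r(E_j)-\rho_j+\eta$. The choice $\Lambda=\Gamma_j$ in (1) shows that $b_j>0$.

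Draw $n$ i.i.d. copies of the test channel. With $n_a=\lceil nk_a\rceil$, draw independently:

- a uniform homomorphism $h_a:G_a^n\to\mathbb Z_{\mu_a}^{n_a}$ for each layer;
- i.i.d. offset sequences $D_{ja}^{n_a}$;
- a uniform random binning of the values of $V_j^n$ into $\lceil2^{nb_j}\rceil$ bins, for each $j$.

Let $S_{ja}=h_a(U_{ja}^n)+D_{ja}^{n_a}$, and let $B_j$ be the bin of $V_j^n$. Let $\Omega$ consist of $Q^n$, the homomorphisms, the binnings, and all $S_{ja}$ and $B_j$.

Each $S_{ja}$ and $B_j$ involves only user $j$, so the $V_j^n$ are independent given $\Omega$. The syndrome $S_{ja}$ carries at most $n_a(\log\mu_a-H(D_{ja}))$ bits about $V_j^n$. Hence
$$H(V_j^n|\Omega)\ge n\big(H(V_j|Q)-r(E_j)-b_j\big)-O(1)=n(\rho_j-\eta)-O(1).\tag{9}$$

We show that $V_j^n$ can be recovered from $(Y_j^n,\Omega)$. A *candidate* is a value of $(V_j^n,U[F_j]^n)$ that is jointly typical with $(Y_j^n,Q^n)$ in the sense of [20]. In particular, it uses only letters of positive probability. For each layer it therefore defines a homomorphism $u_a:(\Gamma_j)_a\to G_a^n$, whose value at $c$ is its guess of $\sum_ic_iU_{ia}^n$. Accept the candidate if its first part lies in bin $B_j$ and, for every $a$, the residual
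$$\Big(\sum_ic_iS_{ia}-h_a(u_a(c))\Big)_{c\in(\Gamma_j)_a}$$
is typical for $D_a[\Gamma_j]$. The true value is accepted with probability tending to 1.

Condition on the true sequences and offsets, and consider a candidate whose first part is wrong. Let $\Lambda_a$ be the kernel of the difference between $u_a$ and the true homomorphism. Below, $\eta'$ can be made arbitrarily small through the typicality parameter. At most
$$2^{n(H(V_j,U[F_j]\mid U[\Lambda],Y_j,Q)+\eta')}$$
candidates have a given pattern $\Lambda$.

Every character of a subgroup of $G_a^n$ extends to $G_a^n$. So the candidate's residual differs from the true one by a uniform element of $\mathrm{Hom}((\Gamma_j)_a/\Lambda_a,\mathbb Z_{\mu_a}^{n_a})$, a group of size $[(\Gamma_j)_a:\Lambda_a]^{n_a}$. At most $2^{n_a(H(D_a[\Gamma_j]\mid D_a[\Lambda])+\eta')}$ typical residuals agree with the true one on $\Lambda_a$. The candidate is therefore accepted with probability at most
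$$2^{-n(b_j+r(\Gamma_j)-r(\Lambda)-O(\eta'))}.$$

By the definitions of $b_j$ and $\rho_j$,
$$b_j+r(\Gamma_j)-r(\Lambda)\ge H(V_j,U[F_j]\mid U[\Lambda],Y_j,Q)+\eta.$$
For small $\eta'$, a union bound over candidates and patterns shows that the error probability vanishes.

Fano's inequality and (9) now give
$$I(X_j^n;Y_j^n|\Omega)=I(V_j^n;Y_j^n|\Omega)\ge n(\rho_j-\eta)-o(n).$$
Treat interference as noise on $W^n$ with time-sharing variable $\Omega$. Then let $n\to\infty$ and $\eta\to0$. ∎

## Appendix B: Proof of Proposition 1

Take all offsets zero, and call $k_a\log\mu_a$ the *rate* of layer $a$. Embed each unstructured auxiliary variable of [1] in some $\mathbb Z_p$ and give it a layer with one owner. Give each pair of variables that is to be summed a common layer. Each receiver tracks its own variables and the foreign variables or sums that it decodes in [1]. When all exponents are prime, a pattern $\Lambda\subseteq\Gamma_j$ is just a subset of the tracked variables.

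*Theorems 1, 2 and 5 of [1].* Let $V_1=X_1$. For $j=2,3$, let $V_j=(U_j,X_j)$ and
$$r_j=H(U_j|Q)+I(X_j;Y_j|U_j,Q)-R_j.$$
The bound on $R_j$ in each theorem gives $r_j\ge0$.

For their Theorem 1, use separate layers of rates $r_2,r_3$. The value of $\phi$ on $U_j$ is $R_j-I(X_j;Y_j|U_j,Q)$. The four instances of (3) at receiver 1 are then their four bounds involving $R_1$. At receiver $j$ we get $R_j\le I(U_j,X_j;Y_j|Q)$ and an equality.

For their Theorems 2 and 5, use one layer of rate $r=\min\{r_2,r_3\}$ and exponent $p^s$, where $s=1$ for a field. Put $U_\oplus=U_2+U_3$, $[U]_\theta=p^{s-\theta}U$ and
$$\Phi(U|Y)=\max_{0\le\theta<s}\frac{s}{s-\theta}H(U\mid[U]_\theta,Y,Q).$$
The bounds in either theorem imply
$$r_j\ge\Phi(U_j|Y_j),\qquad R_1-I(X_1;Y_1|U_\oplus,Q)\le\min\{0,\;r-\Phi(U_\oplus|Y_1)\}.$$
Taking convex combinations with weights $\theta/s$ and $1-\theta/s$, and using $r_j\ge r$, gives for $0\le\theta\le s$
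$$r_j\ge\tfrac\theta s\,r+H(U_j\mid[U_j]_\theta,Y_j,Q),$$
$$R_1\le I(X_1;Y_1|U_\oplus,Q)+\big(1-\tfrac\theta s\big)r-H(U_\oplus\mid[U_\oplus]_\theta,Y_1,Q).$$
These are (1) for the subgroups of order $p^\theta$.

*Theorems 3 and 4 of [1].* Here the right side of (1) is
$$H(Y_j,U[\Lambda]|Q)-H(Y_j,U[F_j]|V_j,Q)+\sum_{\text{foreign}\,\notin\Lambda}\text{rate}\;-\sum_{\text{own}\,\in\Lambda}\text{rate}.\tag{10}$$
It suffices to verify these bounds with an arbitrary real number assigned to each variable in place of its rate, a sum receiving the smaller number of its two summands. Indeed, give each layer the positive part of its smallest number. The foreign terms do not decrease. Own variables in layers of rate zero can be deleted from $\Lambda$ without increasing (10), and the remaining own rates do not increase.

For their Theorem 3, in their notation, take $V_j=(U_{ji},U_{jk},X_j)$ and assign $\log\theta_i-S_{ji}$ to $U_{ji}$. Add their first covering bound, with $A_j=\{ji,jk\}$, to each packing bound containing $K_j+L_j$. We read their $H(X_j)$ as $H(X_j|Q)$, since that codebook is drawn given $Q$. Both this term and $K_j$ cancel. What remains is (1), with $\Lambda$ the set of tracked variables in the conditioning. Every $\Lambda$ occurs.

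For their Theorem 4, write $\tilde V_j$ for their unstructured variable. Take $V_1=X_1$ and $V_j=(\tilde V_j,U_j,X_j)$. Assign $H(\tilde V_j|Q)-T_{j1}$ to $\tilde V_j$ and $\log\theta-S_{j2}$ to $U_j$. Expanded into entropies, their bounds involving $R_1$ are (1) for the eight subsets of $\{\tilde V_2,\tilde V_3,U_\oplus\}$. Adding their covering bound to each of their four bounds for receiver $j$, with $R_j=T_{j1}+T_{j2}+L_j$, gives (1) for the four subsets of $\{\tilde V_j,U_j\}$. ∎

## Appendix C: Proofs for Section IV

### Proof of Lemma 1

The variable $Q$ makes $\beta(W)$ convex, so it suffices to treat one test channel. Let $\Pi_j$ be the projection of $F_1$ on $E_j$, and put $U_j=U[\Pi_j]$ for $j=2,3$. Then $U[F_1]$ is a function of $(U_2,U_3)$, which is independent of $V_1$ given $Q$. Taking $\Lambda=F_1$ in (3) gives
$$R_1\le I(V_1;Y_1|U[F_1],Q)\le I(X_1;Y_1|Q,U_2,U_3).$$

Next take $\Lambda=F_1\cap E_3$, so that $F_1/\Lambda\cong\Pi_2$ in each layer. We have
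$$H(U[F_1]\mid U[\Lambda],Q)\ge H(U[F_1]\mid V_3,Q)=H(U_2|Q).$$
Conditioning on user 3's offsets gives in the same way $H(D_a[F_1]\mid D_a[\Lambda])\ge H(D_a[\Pi_2])$. Hence $\phi(F_1)-\phi(\Lambda)\ge\phi(\Pi_2)$, and (3) yields
$$R_1\le I(X_1,U_2,U_3;Y_1|Q)-\phi(\Pi_2).$$

At receiver 2, take $\Lambda=\Pi_2\oplus F_2$. Since $(V_2,Y_2)$ is independent of $(V_1,V_3)$ given $Q$,
$$R_2\le I(X_2;Y_2|Q,U_2)+\phi(\Pi_2).$$
Adding the last two bounds proves (4) for $j=2$. The case $j=3$ is symmetric.

Now consider [1, Theorem 5]. The term $\theta=\mathbf 0$ in the minimum defining their group mutual information shows that $C_w^G(U;Y|Q)\le I(U;Y|Q)$. Also $H(U_j|Q)\le H(U_\oplus|Q)$, where $U_\oplus=U_2+U_3$. Their bounds therefore imply
$$R_1\le I(X_1;Y_1|Q,U_\oplus),\qquad R_1+R_j\le I(X_1,U_\oplus;Y_1|Q)+I(X_j;Y_j|Q,U_j),$$
and these imply (4). If the users are relabelled so that receiver 2 or 3 decodes the sum, the same estimate gives $R_j\le I(X_j;Y_j|Q)$ for all $j$. Then (4) holds with constant $U_2,U_3$. ∎

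### An entropy bound for inner products

**Lemma 3.** Let $q\ge4$, $m\ge2$, and let $X,X'\in\mathbb F_q^m$ be independent. Then
$$H(X)+H(X')\le m\log q+mH(\langle X,X'\rangle\mid X)+\Delta.$$

*Proof.* First suppose that each of the two pmfs $p,p'$ varies by a factor of at most 2 on its support. Then $\max p\le2^{1-H(X)}$, and likewise for $p'$. Put $u=(H(X)+H(X'))/\log q-m$, so that $u\le m$. We claim
$$mH(\langle X,X'\rangle\mid X)\ge(u-2)\log q.\tag{11}$$

We may assume $u\ge2$. Let $\psi$ be a nontrivial additive character of $\mathbb F_q$. Parseval's identity, first on $\mathbb F_q$ and then on $\mathbb F_q^m$, gives
$$\begin{aligned}\sum_xp(x)\sum_z\Pr(\langle x,X'\rangle=z)^2&=\frac1q\sum_{c\in\mathbb F_q}\sum_xp(x)\,\big|\mathbb E\psi(\langle cx,X'\rangle)\big|^2\\&\le\frac1q+q^m\max p\,\max p'\le\frac1q+4q^{-u}.\end{aligned}$$
By Jensen's inequality,
$$H(\langle X,X'\rangle\mid X)\ge\log q-\log(1+4q^{1-u})\ge\log q-6q^{1-u}.$$
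The inequality $6q^{1-u}\le\frac{m+2-u}{m}\log q$ holds at $u=2$ and at $u=m$, and hence between them by convexity. This proves (11).

In general, condition on $L=\lfloor-\log p(X)\rfloor$ and $L'=\lfloor-\log p'(X')\rfloor$, and apply (11). This conditioning preserves independence and does not increase the left side of (11) on average. It lowers $H(X)+H(X')$ by $H(L)+H(L')$. Each of $L,L'$ is a nonnegative integer with mean at most $m\log q$, so its entropy is at most $\log(e(1+m\log q))$. ∎

### Proof of Proposition 2

Apply (4) to $W^\ell$ and put $\Omega=(Q,U_2,U_3)$. The inputs are independent given $\Omega$, and $Y_1^\ell$ carries at most $8\ell$ bits about them. Thus each triple in $\frac1\ell\beta(W^\ell)$ satisfies
$$\ell R_1\le I_1,\qquad\ell(R_1+R_j)\le8\ell+I_j\quad(j=2,3),\tag{12}$$
where $I_j=I(X_j^\ell;Y_j^\ell|\Omega)$. The vector $(I_1,I_2,I_3)$ lies in the convex hull of its values under product input pmfs. This hull is compact, so (12) also holds, for some finite $\Omega$, at every point of the closure. Write $P=\langle X_2,X_3\rangle$.

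(a) Fix a product input pmf. Given a value of $N^\ell$ with $w$ ones, the information between $X_1^\ell$ and $Y_1^\ell$ is at most $8w$, even if $P^\ell$ is revealed. The average of $8w$ is $4\ell$. So $R_1=4$ forces equality for every value of $N^\ell$, and for every value of $\Omega$ of positive probability.

Fix such a value of $\Omega$. Equality for $N^\ell=(1,\dots,1)$ reads $H(X_1^\ell+P^\ell)-H(P^\ell)=8\ell$, which forces $H(P^\ell)=0$.

Thus, at each time $i$, $\langle x,y\rangle$ is constant on the product of the supports of $X_{2i}$ and $X_{3i}$. Consequently $\langle x-x',y-y'\rangle=0$ on these supports. They lie in cosets of mutually orthogonal subspaces, whose dimensions sum to at most $m$. Hence $H(X_{2i})+H(X_{3i})\le8m$.

Since $I(X_j^\ell;Y_j^\ell)\le\frac1{10}\sum_iH(X_{ji})$, we obtain $I_2+I_3\le0.8m\ell$. Now (12) gives $R_2+R_3\le0.8m+2(8-4)$.

(b) Let $\ell=1$ and $h=H(P|\Omega)$. Then $R_1\le I_1\le(8-h)/2$. By (12) and Lemma 3,
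$$R_2+R_3\le16+\frac{H(X_2|\Omega)+H(X_3|\Omega)}{10}\le16+\frac{8m+mh+\Delta}{10}.$$
Divide these bounds by $4$ and $0.8m$ respectively, and add. The terms in $h$ cancel. ∎

### Proof of Proposition 3

Every Han–Kobayashi pair satisfies
$$R_1+R_2\le I(X_1,U_2;Y_1|Q)+I(X_2;Y_2|U_1,U_2,Q)$$
for some $p_Qp_{U_1X_1|Q}p_{U_2X_2|Q}$ [20, Ch. 6]. In Example 2, the second term equals $\frac1mH(X_2|U_2,Q)$. The first is at most
$$\tfrac1mH(X_1'|Q)+\log q-H(\langle X_1',X_2\rangle\mid X_1',U_2,Q).$$
Given $(U_2,Q)$, the vectors $X_1'$ and $X_2$ are independent, and $H(X_1'|U_2,Q)=H(X_1'|Q)$. Lemma 3 bounds the total by $2\log q+\Delta/m$. ∎

**Remark (other ensembles).** The proof of Proposition 2 uses only (12). Consider any reliable sequence of codes for Example 1 in which encoders 2 and 3 attach to their messages words $U_2^n,U_3^n$ over a fixed finite Abelian group. Suppose that the mean joint type of these words, the inputs and the time-sharing sequence converges to a pmf of the form used in (4). Suppose also that receiver 1 recovers $U_2^n+U_3^n$. Since $H(U_j^n)\le H(U_2^n+U_3^n)$, Fano's inequality gives
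$$nR_1+H(U_j^n)\le8n+o(n),\qquad nR_j\le H(U_j^n)+nI(X_j;Y_j|Q,U_j)+o(n).$$
Adding these gives the second bound in (12) with $\ell=1$. If the remaining interference is treated as memoryless noise, meaning that $R_1\le I(X_1;Y_1|Q,U_2+U_3)$, the first bound holds too. The same reasoning applies to $W^\ell$. Such schemes therefore obey Proposition 2, however their codebooks are built.

## Appendix D: Proof of Lemma 2

We use two published facts.

- For square $q$ there are function fields over $\mathbb F_q$ with $n+1$ rational places and genus $g$, where $n\to\infty$ and $g/n\to1/(\sqrt q-1)$ [21].
- The Riemann–Roch space $\mathcal L(\mathfrak D)$ of a divisor $\mathfrak D$ is zero if $\deg\mathfrak D<0$. It has dimension $\deg\mathfrak D+1-g$ if $\deg\mathfrak D\ge2g-1$ [22, Ch. 1].

Call the places $\mathfrak p_0,\dots,\mathfrak p_n$. Put $t=\lfloor\delta n\rfloor+2$ and $b=t+2g-1$, so that $b/n\to\lambda$. For each coordinate of $A$, choose an independent uniform function in $\mathcal L(b\mathfrak p_0)$, and let that coordinate at time $i$ be its value at $\mathfrak p_i$. In this appendix subscripts denote time. The construction has two properties.

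**(P1)** *Any $t$ or fewer letters of $A^n$ are independent and uniform.* For $|S|\le t$, evaluation on $S$ has kernel $\mathcal L(b\mathfrak p_0-\sum_{i\in S}\mathfrak p_i)$. This kernel has codimension $|S|$, so the evaluation map is onto.

**(P2)** *If $P$ has total degree $d$, any $db+1$ letters of $P^n$ determine it.* Each component of $P^n$ is the evaluation of a function in $\mathcal L(db\,\mathfrak p_0)$. A nonzero function in this space has at most $db$ zeros.

*Proof of (5).* Let $\tilde A_i$ equal $A_i$ with probability $\delta$ and be erased otherwise, independently of everything else. Let $S$ be the set of unerased times. By (P1) and $\mathbb E\big||S|-\delta n\big|\le\sqrt n$,
$$\begin{aligned}H(\tilde A^n)&\ge nh_b(\delta)+H(A)\,\mathbb E\min\{|S|,t\}\\&\ge n\big(h_b(\delta)+\delta H(A)\big)-\sqrt n\,H(A).\end{aligned}\tag{13}$$

Put $T_i=(Z^{i-1},Q^{i-1},\tilde A_{i+1}^n)$. Memorylessness gives the Markov chain $T_i-A_i-(Q_i,Z_i,\tilde A_i)$, and $Q_i$ is independent of $T_i$. Telescoping gives
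$$\begin{aligned}H(Z^n,Q^n)-H(\tilde A^n)&=\sum_i\big[H(Z_i,Q_i|T_i)-H(\tilde A_i|T_i)\big]\\&=\sum_i\big[H(Q)+H(Z_i|Q_i,T_i)+\delta I(T_i;A_i)-h_b(\delta)-\delta H(A)\big].\end{aligned}$$
For each $i$ we have $H(Z_i|Q_i,T_i)+\delta I(T_i;A_i)\ge H^-(Z|Q)$. Adding (13) and subtracting $H(Q^n)=nH(Q)$ proves (5).

*Proof of (6).* Fix an admissible pair $(P,\sigma)$. First,
$$H(Z^n|C^n)\le H(P^n|C^n)+nH(Z|C,P).$$
Using fresh randomness, select time $i$ with probability $\sigma(C_i)$, and let $S$ now be the selected set. Since $t\ge2$, (P1) makes the selection indicators pairwise independent. Hence $\mathbb E|S|\ge d\lambda n$ and $\operatorname{Var}|S|\le n/4$. As $b/n\to\lambda$, it follows that $\mathbb E\big|db+1-|S|\big|^+=o(n)$.

By (P2), $H(P^n|P_S,S)=o(n)$. Since $S$ is independent of $P^n$ given $C^n$,
$$H(P^n|C^n)\le H(P_S|C^n,S)+o(n)\le n\sum_cp_C(c)\,\sigma(c)\,H(P|C=c)+o(n).$$
Taking the infimum over $(P,\sigma)$ proves (6).

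*Proof of (7).* For every $Z$,
$$\begin{aligned}I(V^n;C^n|Q^n)&\ge I(V^n;Z^n|Q^n)-H(Z^n|C^n,Q^n)\\&=H(Z^n|Q^n)-H(Z^n|V^n,Q^n)-H(Z^n|C^n,Q^n).\end{aligned}$$
Apply (5) and (6), and maximize over $Z$. ∎
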